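\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The converse of dynamic general covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kokarev observed that solutions of a scalar equation also solve its expansion, to any order $N$, in a deformation of the coordinates. We determine when the expanded equation has no other smooth solutions. For compactly supported diffeomorphisms of $\mathbb R^d$, the two equations are always equivalent if and only if $d=1$ or $N=1$. In one dimension no smallness is needed, and the proof rests on a determinantal inequality for totally non-negative matrices. For $d\ge2$ we construct a single deformation field that produces infinitely many spurious solutions at every order $N\ge2$ and every non-zero amplitude. A factorized expansion of the same accuracy restores equivalence in all dimensions.
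\end{abstract}

\section{Introduction}

A change of coordinates should neither destroy solutions of a physical equation nor create new ones (see \cite{giulini} for a general discussion of covariance). For an exact change this is automatic. In practice the change is often expanded and the expansion is truncated, and then both requirements need a proof.

Let
\begin{equation}\label{EQ}
\hat{\mathcal E}(\Phi)=0
\end{equation}
be a scalar equation on $\mathbb R^d$, linear or not. For an arbitrary field $\Phi$ we call the function $u=\hat{\mathcal E}(\Phi)$ its {\it residual}. Residuals and deformations are assumed to be $C^\infty$. Expanding (\ref{EQ}) to order $N\ge1$ in a deformation $x\mapsto\varphi(x)=x+\epsilon(x)$ gives the {\it deformed equation}
\begin{equation}\label{DEF}
T_N^\epsilon\,\hat{\mathcal E}(\Phi)=0,\qquad
T_N^\epsilon u=\sum_{|\alpha|\le N}\frac{\epsilon(x)^\alpha}{\alpha!}\,\partial^\alpha u .
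\end{equation}
The main result of Kokarev \cite{kok}, called {\it dynamic general covariance}, is that (\ref{EQ}) implies (\ref{DEF}) for every $N$. The conclusion of that paper points out that (\ref{DEF}) is singularly perturbed and may have further solutions. We call these {\it spurious}.

Formal perturbation theory, including the higher-order theory of gauge transformations \cite{bruni,sonego}, cannot detect spurious solutions, because $T_N^{\lambda v}=1+O(\lambda)$ is invertible as a power series in $\lambda$. For a constant shift they are familiar from delay equations, where Taylor truncation creates false instabilities \cite{insp}. Their residuals are combinations of $e^{\zeta t/\epsilon}$, with $\zeta$ a zero of
\[
e_N(z)=\sum_{j=0}^N z^j/j! .
\]
The question is more delicate for a deformation confined to a bounded region, such as the clock pulse considered in \cite{kok}. We answer it for all dimensions and orders:

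\medskip
{\it Equations (\ref{EQ}) and (\ref{DEF}) have the same solutions, for every scalar equation and every compactly supported diffeomorphism of $\mathbb R^d$, if and only if $d=1$ or $N=1$.}
\medskip

We begin with the elementary first order (Sec.~\ref{first}). Sections~\ref{modes} and \ref{band} prepare an analytic and an algebraic tool, which Secs.~\ref{sign} and \ref{time} apply to deformations of time at any order. Section~\ref{pde} constructs spurious solutions in field theory, and Sec.~\ref{fact} shows how to remove them. Section~\ref{gen} assembles the general statement. The Conclusion discusses its consequences and its relation to earlier work.

\section{The first order}\label{first}

Let $X$ be a real vector field supported in the interior of a closed ball, and let $\|\cdot\|$ be the maximum norm on this ball. Take a smooth complex function $u$ and a number $\zeta$ with $\operatorname{Re}\zeta\ne0$. At a point where $|u|$ is maximal we have $X|u|^2=0$, since either the point is interior or $X$ vanishes there. At this point $\operatorname{Re}\big(\bar u(\zeta u-Xu)\big)=|u|^2\operatorname{Re}\zeta$. Hence
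\begin{equation}\label{max}
\|u\|\le\frac{|\zeta|}{|\operatorname{Re}\zeta|}\,\big\|(1-X/\zeta)u\big\| .
\end{equation}
The choice $\zeta=-1$, $X=\epsilon\cdot\nabla$ gives the first result.

\medskip\noindent
{\bf (A)} {\it In any dimension, if $\epsilon$ has compact support, then $T_1^\epsilon u=0$ implies $u=0$.}

\section{Growing and decaying modes}\label{modes}

The zeros of $e_N$ are simple, because $e_N-e_N'=z^N/N!$. None of them is purely imaginary. Indeed, such a zero would be shared by $e_N(z)$ and $e_N(-z)$. These polynomials are not proportional, and they are irreducible over $\mathbb Q$ by Schur's theorem (see \cite{coleman}).

Let $\ell_N$ be the number of zeros in the left half-plane. The zeros have sum $-N$, and none is real and positive. Therefore
\begin{equation}\label{count}
\ell_N\ge1,\qquad N-\ell_N\ \text{is even}.
\end{equation}

To pass from characteristic roots to solutions we use a standard cone argument from the theory of dichotomies \cite{coppel}. We give the proof because our rates may tend to zero. Consider a system with continuous coefficients,
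\begin{equation}\label{cone}
\frac{dy}{d\tau}=(\Lambda(\tau)+R(\tau))y,\qquad y=(y_-,y_+)\in\mathbb C^m\times\mathbb C^{N-m},\quad\tau\ge0 .
\end{equation}
Assume that $\Lambda$ is diagonal, that its first $m$ entries have real parts at most $-\gamma(\tau)$, and that the others have real parts at least $\gamma(\tau)$. Assume also that $\gamma>0$, $\int^\infty\gamma\,d\tau=\infty$ and $\|R\|=o(\gamma)$. Fix an $m$-dimensional subspace $F$ complementary to $\{y_-=0\}$, and let $Z_T$ be the space of solutions with $y(T)\in F$.

After multiplying $y_+$ by a small constant, we may assume that $q=|y_+|^2-|y_-|^2$ is non-positive on $F$. Choose $\tau_0$ such that $\|R\|\le\gamma/4$ for $\tau\ge\tau_0$. On this half-line
\[
\frac{dq}{d\tau}\ge\gamma|y|^2\ge\gamma|q|,\qquad\text{and}\qquad
\frac{d|y_-|^2}{d\tau}\le-\gamma|y_-|^2\quad\text{wherever }q\le0 .
\]
A bounded solution must therefore have $q\le0$ on $[\tau_0,\infty)$. It is then determined by $y_-(\tau_0)$, so the bounded solutions form a space of dimension at most $m$. Conversely, every solution with $q\le0$ on $[\tau_0,\infty)$ decays. The elements of $Z_T$ have $q\le0$ on $[\tau_0,T]$. Thus each limit point of $Z_T$ in the Grassmannian is an $m$-dimensional space of decaying solutions. We obtain the following.

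\medskip\noindent
{\bf (B)} {\it The bounded solutions of (\ref{cone}) form an $m$-dimensional space $Z$. They are $O\big(\exp(-\frac12\int_0^\tau\gamma)\big)$, and $Z_T\to Z$ as $T\to\infty$.}

\section{A determinantal inequality}\label{band}

A real matrix is {\it totally non-negative} (TN) if all its minors are non-negative. Products and submatrices of TN matrices are TN. We use three classical facts \cite{karlin,fj}.
\begin{enumerate}
\item Every invertible TN matrix arises from a positive diagonal matrix by finitely many operations, each adding a non-negative multiple of a row to an adjacent row (Loewner--Whitney).
\item Invertible TN matrices are dense among square TN matrices (Whitney).
\item For increasing sequences $(x_i)$ and $(s_j)$, the matrix $\big((x_i-s_j)_+^N\big)$ is TN. Here $y_+=\max(y,0)$.
\end{enumerate}

Fix an even integer $k\ge0$. For an $m\times m$ matrix $K$, let $K^{[k]}$ be obtained by replacing all entries $K_{ij}$ with $j>i+k$ by zero, and put $\Delta_m(K)=\det K^{[k]}$. We prove by induction on $m$ that $\Delta_m(K)\ge\det K$ when $K$ is TN. The case $m=1$ is trivial.

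Let $\{p,q\}=\{i,i+1\}$, and let $K'$ arise from a TN matrix $K$ by adding $c\ge0$ times row $p$ to row $q$. Since $\Delta_m$ is linear in each row,
\[
\Delta_m(K')=\Delta_m(K)+c\,\Delta_m(\tilde K),
\]
where rows $i$ and $i+1$ of $\tilde K$ both equal row $p$ of $K$. Put $j=i+1+k$. If $j>m$, these two rows remain equal after truncation, so $\Delta_m(\tilde K)=0$.

If $j\le m$, they differ only by the entry $K_{pj}$ in position $(i+1,j)$. Subtract row $i$ from row $i+1$ and expand along the latter. The cofactor again has the band pattern with the same $k$. Indeed, the rows above row $i+1$ retain only columns to the left of $j$, while each row below it moves up by one and loses one retained column. Thus
\[
\Delta_m(\tilde K)=(-1)^kK_{pj}\,\Delta_{m-1}(\hat K),
\]
where $\hat K$ is $K$ without row $q$ and column $j$. This is non-negative, because $k$ is even and $\hat K$ is TN.

So the row operations in the first fact never decrease $\Delta_m$, and they preserve the determinant. On diagonal matrices $\Delta_m=\det$. The first two facts now complete the induction.

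\medskip\noindent
{\bf (C)} {\it If $K$ is a square TN matrix and $k\ge0$ is even, then $\det K^{[k]}\ge\det K\ge0$.}

\section{Sign of the propagator}\label{sign}

Let $d=1$, and work on an interval where $\epsilon>0$ and $\dot\varphi=1+\dot\epsilon>0$. Write
\[
P_t(x)=\sum_{j=0}^N u^{(j)}(t)\frac{(x-t)^j}{j!},\qquad
\partial_tP_t(x)=u^{(N+1)}(t)\frac{(x-t)^N}{N!} .
\]
The equation $T_N^\epsilon u=0$ says that $P_t(\varphi(t))=0$. Its derivative is
\begin{equation}\label{diff}
\epsilon^Nu^{(N+1)}/N!+\dot\varphi\,P_t'(\varphi(t))=0 .
\end{equation}

We use two first-order forms of the equation. The vector $z=(u,\dots,u^{(N-1)})$ satisfies $\dot z=A(\epsilon)z$, with a companion matrix $A$ that involves no derivatives of $\epsilon$. Its propagator is denoted by $M(t,s)$. The scaled variables $w_j=\epsilon^ju^{(j)}$, $0\le j<N$, satisfy
\begin{equation}\label{wsys}
\epsilon\dot w=(C+\dot\epsilon\,\mathsf D)w,\qquad\mathsf D=\operatorname{diag}(0,1,\dots,N-1),
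\end{equation}
where $C$ is the companion matrix of $N!\,e_N$. The propagator of (\ref{wsys}) is denoted by $W(t,s)$.

Define a column $\mathsf a(\sigma)$ and a row $\mathsf b(\eta)$ by
\[
\mathsf a(\sigma)_j=\frac{N!\,\sigma^{N-j}}{(N-j)!},\qquad
\mathsf b(\eta)_j=\frac{\eta^j-\eta^N}{j!},\qquad0\le j<N .
\]
If $s=t-\sigma\epsilon(t)$, the polynomial $(x-s)^N$ has scaled variables $\epsilon(t)^N\mathsf a(\sigma)$ at $x=t$. For a solution $u$ we have $\mathsf b(\eta)w(t)=P_t(t+\eta\epsilon(t))$.

Fix an even $k\ge2$, times $t_-<t_+$, and numbers
\begin{equation}\label{order}
\sigma_1>\dots>\sigma_k>0,\qquad1<\eta_1<\dots<\eta_k .
\end{equation}
Put $s_j=t_--\sigma_j\epsilon(t_-)$ and $y_i=t_++\eta_i\epsilon(t_+)$. Take a partition $t_-=t_0<\dots<t_n=t_+$, and replace $\varphi$ on $(t_{i-1},t_i]$ by the constant $\varphi(t_i)$. As the mesh tends to zero, the corresponding shifts $\varphi(t_i)-t$ converge uniformly to $\epsilon$. Hence the propagators for $z$ converge to $M$.

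On the $i$-th interval, the solutions of the modified equation are exactly the polynomials $Q_i$ of degree at most $N$ with $Q_i(\varphi(t_i))=0$, since these solve it and form an $N$-dimensional space. Take as initial value $z(t_0)$ the derivatives of $Q_0=\sum_jc_j(x-s_j)^N$. Continuity of $z$ means that
\[
Q_i=Q_{i-1}+g_i(x-t_{i-1})^N,\qquad i=1,\dots,n,
\]
for some numbers $g_i$.

Let $K$ be the TN matrix of the kernel $(x-s)_+^N$ whose rows and columns correspond to the points
\[
\varphi(t_1)<\dots<\varphi(t_n)<y_1<\dots<y_k,\qquad
s_1<\dots<s_k<t_0<\dots<t_{n-1},
\]
respectively. Every entry retained in $K^{[k]}$ has $x>s$. Consequently
\[
K^{[k]}\begin{pmatrix}c\\ g\end{pmatrix}
=\begin{pmatrix}K_1&L\\K_2&K_3\end{pmatrix}\begin{pmatrix}c\\ g\end{pmatrix}
=\begin{pmatrix}\big(Q_i(\varphi(t_i))\big)_{i\le n}\\[2pt] \big(Q_n(y_i)\big)_{i\le k}\end{pmatrix},
\]
where the $n\times n$ block $L$ is lower triangular with positive diagonal. The first $n$ components on the right vanish. So the map $c\mapsto(Q_n(y_i))$ has matrix $K_2-K_3L^{-1}K_1$. By (C), its determinant satisfies
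\[
\det(K_2-K_3L^{-1}K_1)=(-1)^{kn}\frac{\det K^{[k]}}{\det L}\ge0 .
\]
As the mesh tends to zero, the entries of this matrix converge to $\epsilon(t_-)^N\mathsf b(\eta_i)W(t_+,t_-)\mathsf a(\sigma_j)$. This proves a sign rule.

\medskip\noindent
{\bf (D)} {\it If $\epsilon>0$ and $\dot\varphi>0$ on $[t_-,t_+]$, $k$ is even and (\ref{order}) holds, then}
\[
\det\big[\mathsf b(\eta_i)\,W(t_+,t_-)\,\mathsf a(\sigma_j)\big]_{i,j=1}^k\ge0 .
\]

\section{Arbitrary deformation of time}\label{time}

Let $\dot\varphi>0$ on $[a,b]$ and $\epsilon(a)=\epsilon(b)=0$. Let $u\in C^\infty[a,b]$ solve $T_N^\epsilon u=0$. We show that $u=0$.

We may take $u$ real. The equation gives $u=0$ at every zero of $\epsilon$, so it suffices to treat one component of $\{\epsilon\ne0\}$. After a reflection of time, if necessary, we assume that $\epsilon>0$ on $(a,b)$. Then $\dot\epsilon(a)\ge0$ and $-1<\dot\epsilon(b)\le0$. Suppose that $u\not\equiv0$.

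\medskip
{\it An endpoint with $c=\dot\epsilon\ne0$.} Let $\delta$ be the distance to this endpoint. Equation (\ref{wsys}) gives $|\dot w|\le\mathrm{const}\cdot|w|/\delta$, so $|w|$ is bounded below by a multiple of a power of $\delta$. Hence $u$ vanishes at the endpoint to some finite order $\nu$. The leading term of the equation gives
\[
\sum_{j=0}^N\binom\nu jc^j=0 .
\]
This is impossible for $c>0$, so the endpoint is $b$ and $-1<c<0$. For $\nu\le N$ the sum is $(1+c)^\nu>0$. For $\nu>N$ Taylor's formula shows that it equals
\[
(1+c)^\nu-\binom\nu{N+1}c^{N+1}(1+\vartheta c)^{\nu-N-1},\qquad0<\vartheta<1,
\]
which is positive when $N$ is even. Thus $N$ is odd and $\nu>N$.

It follows that $P_b=0$ and that $g=u^{(N+1)}$ has a strict sign, say positive, just to the left of $b$. We have
\[
P_t(x)=-\frac1{N!}\int_t^bg(s)(x-s)^N ds,
\]
and (\ref{diff}) becomes
\[
\epsilon(t)^Ng(t)=N\dot\varphi(t)\int_t^bg(s)(\varphi(t)-s)^{N-1}ds .
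\]
Since $N-1$ is even, the right side would be positive at the largest zero of $g$ in $(a,b)$. So $g>0$ throughout $(a,b)$. Then $u(a)=P_a(a)>0$, a contradiction.

\medskip
{\it The case $\dot\epsilon(a)=\dot\epsilon(b)=0$.} The variable $\tau=\int dt/\epsilon$ runs over the whole line, and (\ref{wsys}) reads $dw/d\tau=(C+o(1))w$ at both ends. The vector $w$ of our solution is bounded. Put $k=N-\ell_N$, which is even by (\ref{count}). Diagonalize $C$ and apply (B) at each end, with constant $\gamma$. The solutions bounded at $a$ form a space of dimension $k$, and those bounded at $b$ form a space of dimension $N-k$. If $k=0$ we already have a contradiction, so let $k\ge2$.

Fix $[\alpha,\beta]\subset(a,b)$. Let the columns of an $N\times k$ matrix $X$ span the values $w(\alpha)$ of the first space. Let $Y$ be a $k\times N$ matrix whose kernel consists of the values $w(\beta)$ of the second. The existence of $u$ makes
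\[
G(\epsilon)=Y\,W(\beta,\alpha)\,X
\]
singular. We vary $\epsilon$ inside $(\alpha,\beta)$, keeping $\epsilon>0$ and $\dot\varphi>0$. Such variations leave $X$ and $Y$ unchanged.

First we show that $\det G$ cannot take both signs under these variations. The vectors $\mathsf a(\sigma)$, $\sigma>0$, span $\mathbb R^N$, because their components are linearly independent polynomials. The same is true of $\mathsf b(\eta)$, $\eta>1$. We can therefore choose the numbers (\ref{order}) so that the $\mathsf a(\sigma_j)$ span a complement of the stable subspace of $C$, and the common kernel of the $\mathsf b(\eta_i)$ is a complement of its unstable subspace. By the convergence in (B),
\[
W(\alpha,t_-)\,[\mathsf a(\sigma_j)]=X_{t_-}S_-,\qquad
[\mathsf b(\eta_i)]\,W(t_+,\beta)=S_+Y_{t_+},
\]
where $X_{t_-}\to X$ as $t_-\to a$ and $Y_{t_+}\to Y$ as $t_+\to b$. The $k\times k$ matrices $S_\pm$ are invertible. All these matrices depend on $t_\pm$ but not on the variation. For any two variations, (D) shows that the two values of $\det(Y_{t_+}W(\beta,\alpha)X_{t_-})$ have a non-negative product. In the limit the same holds for $\det G$.

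Now we show that a singular $G$ does produce both signs. Absorbing the scalings at $\alpha$ and $\beta$ into $X$ and $Y$, write $G=YM(\beta,\alpha)X$. After a change of bases, $G(\epsilon)=\operatorname{diag}(0_r,I_{k-r})$ with $r\ge1$. Let $\mathbf e$ be the last coordinate vector. Differentiating the relation $P_t(t+\epsilon)=0$ with respect to $\epsilon$ at fixed $z$, and then using (\ref{diff}), we find that along any solution
\[
\partial_\epsilon A\,z=-N!\,\epsilon^{-N}P_t'(\varphi(t))\,\mathbf e=\frac{u^{(N+1)}}{\dot\varphi}\,\mathbf e .
\]
For $\chi\in C_c^\infty(\alpha,\beta)$, variation of constants therefore gives
\begin{equation}\label{meln}
\det G(\epsilon+\theta\chi)=\theta^r\det\Big[\int_\alpha^\beta\chi\,p_iq_j\,dt\Big]_{i,j=1}^r+O(\theta^{r+1}).
\end{equation}
Here $p_i(t)=Y_iM(\beta,t)\mathbf e$, where $Y_i$ is the $i$-th row of $Y$. Also $q_j=u_j^{(N+1)}/\dot\varphi$, where $u_j$ is the solution whose data at $\alpha$ are the $j$-th column of $X$.

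The $p_i$ are linearly independent on every subinterval. Indeed, the rows $Y_iM(\beta,t)$ are independent solutions of $\dot y=-yA$. If the last component of such a solution vanishes on an interval, the companion form of $A$ makes all the other components vanish in turn. The $q_j$ are also independent on every subinterval. A solution with $u^{(N+1)}=0$ on an interval $I$ agrees there with a polynomial that vanishes on the interval $\varphi(I)$, so it is zero.

Choose distinct points $t_1,\dots,t_r\in(\alpha,\beta)$ with $\det[p_i(t_l)]\ne0$. Near each of them the values of $(q_1,\dots,q_r)$ span $\mathbb R^r$. Moving the points slightly, one at a time, we can also arrange $\det[q_j(t_l)]\ne0$. If $\chi$ approximates $\pm\delta_{t_1}+\delta_{t_2}+\dots+\delta_{t_r}$, the coefficient of $\theta^r$ in (\ref{meln}) approximates $\pm\det[p_i(t_l)]\det[q_j(t_l)]$. For small $\theta>0$ both variations are admissible, and they give opposite signs. This contradiction completes the proof.

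\medskip\noindent
{\bf (E)} {\it Let $d=1$ and $1+\dot\epsilon>0$. For every $N$, each smooth solution of $T_N^\epsilon u=0$ vanishes between any two zeros of $\epsilon$. In particular, $u\equiv0$ if $\epsilon$ has compact support.}

\section{Field equations}\label{pde}

On the plane put $\rho=|x|^2$, and let $J$ be the rotation through a right angle. For $1<\rho<2$ define
\[
h=\exp\Big(-\frac1{(\rho-1)(2-\rho)}\Big),\qquad\omega=\frac{\rho-1}{2-\rho},\qquad
v_0(x)=h^2x+h\omega\,Jx .
\]
Extended by zero, $v_0$ is smooth. Fix $N\ge2$ and $\lambda\ne0$, and take $\epsilon=\lambda v_0$. Then
\[
|x+s\epsilon(x)|^2=\rho+Bs(1+\kappa s),\qquad B=2\lambda\rho h^2,\qquad\kappa=\frac\lambda2(h^2+\omega^2).
\]

We look for a radial residual $u=f(\rho)$. The value $T_N^\epsilon u(x)$ is the sum of the Taylor coefficients of $s\mapsto u(x+s\epsilon(x))$ up to degree $N$. So the equation is
\begin{equation}\label{rad}
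\sum_{j=0}^N\frac{B^jf^{(j)}}{j!}\sum_{i=0}^{N-j}\binom ji\kappa^i=0 .
\end{equation}
This is a regular equation of order $N$ on $(1,2)$. For $w_j=B^jf^{(j)}$ it becomes $Bw'=(C_\kappa+B'\mathsf D)w$, where $C_\kappa$ is the companion matrix of $N!\,\pi_\kappa$ and
\[
\pi_\kappa(\mu)=\sum_{p+2q\le N}\frac{\mu^{p+q}\kappa^q}{p!\,q!} .
\]
At the inner edge $\kappa\to0$, and $\pi_0=e_N$. At the outer edge $\kappa\to\pm\infty$, with the sign of $\lambda$.

Put $n=\lfloor N/2\rfloor\ge1$. For large $|\kappa|$ the roots of $\pi_\kappa$ fall into three groups. Each rescaled expression below is a polynomial in $1/\kappa$, so the implicit function theorem applies at its simple limiting roots.
\begin{enumerate}
\item We have $\pi_\kappa(z/\kappa)\to e_n(z)$. This gives $n$ roots $\mu\sim\zeta/\kappa$, where $e_n(\zeta)=0$.
\item We have
\[
\kappa^{-N}\pi_\kappa(\kappa z)\to\sum_{q=0}^n\frac{z^{N-q}}{q!\,(N-2q)!}=\frac{z^NH_N(\xi)}{N!\,(2\xi)^N},\qquad z=-4\xi^2 .
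\]
The Hermite polynomial $H_N$ has $n$ simple positive zeros $\xi_i$. This gives $n$ roots $\mu\sim-4\xi_i^2\kappa$.
\item For odd $N$ we have $\kappa^{-n}\pi_\kappa(\mu)\to\mu^n(1+\mu)/n!$. This gives one root $\mu\to-1$.
\end{enumerate}
These are all $N$ roots. They are distinct, meromorphic at $\kappa=\infty$, and satisfy $|\operatorname{Re}\mu|\ge c/|\kappa|$ for large real $|\kappa|$. Let $L_\pm$ be the number in the left half-plane as $\kappa\to\pm\infty$. Then
\begin{equation}\label{Lpm}
L_+=\ell_n+n+(N-2n),\qquad L_-=(n-\ell_n)+(N-2n).
\end{equation}

Let $\delta$ be the distance from $\rho$ to the endpoint under consideration. Near either endpoint put $w=Vy$, where $V$ is the Vandermonde matrix of the roots. The matrices $V$, $V^{-1}$ and $V'$ are bounded by powers of $1/\delta$, whereas $B$ and $B'$ vanish to infinite order. Thus
\[
By'=(\operatorname{diag}(\mu_i)+R)y,\qquad R=B'V^{-1}\mathsf DV-BV^{-1}V'=o(\delta^2).
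\]
Let $\tau$ increase towards the endpoint, with $d\tau=|d\rho|/|B|$, and take $\gamma=c\delta^2$ with small $c>0$. For small $\delta$ we have $e^{-4/\delta}\le h^2\le e^{-2/\delta}$. Integrating over the distances between $\delta$ and $2\delta$ gives $\int\gamma\,d\tau\ge c'\delta^3e^{1/\delta}$.

So (B) applies. For its decaying solutions, $f,\dots,f^{(N-1)}$ are $O(e^{-A/\delta})$ for every $A>0$. When (\ref{rad}) is solved for $f^{(N)}$, each derivative of each coefficient is $O(e^{A'/\delta})$ for some $A'$. Hence all derivatives of these solutions tend to zero at the endpoint.

It remains to count. For $\lambda>0$ the decaying spaces have dimension $N-\ell_N$ at the inner edge and $L_+$ at the outer edge. Their intersection has dimension at least $L_+-\ell_N$. For $\lambda<0$ the dimensions are $\ell_N$ and $N-L_-$, and the intersection has dimension at least $\ell_N-L_-$. By (\ref{Lpm}) and (\ref{count}),
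\[
(L_+-\ell_N)+(\ell_N-L_-)=2\ell_n>0 .
\]
Thus for each $N\ge2$ there is a sign such that, for every $\lambda$ of that sign, (\ref{rad}) has a non-zero solution that is flat at both ends. Its real or imaginary part, extended by zero, is a non-zero radial $u\in C_c^\infty(\mathbb R^2)$ with $T_N^{\lambda v_0}u=0$.

To obtain both signs at once, choose disjoint discs $|x-x_j|\le2r_j$ inside a prescribed disc, and put
\[
v(x)=\sum_{j\ge1}(-1)^jc_jr_j\,v_0\big((x-x_j)/r_j\big).
\]
Here $c_j>0$ is so small that the $j$-th term has $C^j$ norm at most $2^{-j}$. In the variable $(x-x_j)/r_j$, the equation on the $j$-th disc is the previous one with amplitude $(-1)^jc_j\lambda$. For every $N\ge2$ and $\lambda\ne0$, infinitely many discs therefore carry a solution.

For $d>2$, write points as $(x,x')\in\mathbb R^2\times\mathbb R^{d-2}$ and use the field $(\chi(x')v(x),0)$, where $\chi$ is a cutoff function. The operator contains no derivatives in $x'$. It annihilates $\psi(x')u(x)$ whenever $\chi=1$ on the support of $\psi$. We have proved the following.

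\medskip\noindent
{\bf (F)} {\it Let $d\ge2$. In any ball there is a smooth compactly supported field $v$ such that, for every $N\ge2$ and every $\lambda\ne0$, the kernel of $T_N^{\lambda v}$ in $C_c^\infty(\mathbb R^d)$ is infinite-dimensional.}

\section{Factorized expansion}\label{fact}

The solutions in (F) can be removed by adding terms beyond the accuracy of the expansion. We use the decomposition of a family of diffeomorphisms into flows, due to Bruni, Matarrese, Mollerach and Sonego \cite{bruni,sonego}, in the following formal version.

For compactly supported $v$, the series $\mathcal S_1=\sum_\alpha\lambda^{|\alpha|}v^\alpha\partial^\alpha/\alpha!$ preserves products of functions. If $\mathcal S_j=1+\lambda^jX_j+O(\lambda^{j+1})$ preserves products, then $X_j$ is a derivation, that is, a vector field. The series $\mathcal S_{j+1}=e^{-\lambda^jX_j}\mathcal S_j$ again preserves products and equals $1+O(\lambda^{j+1})$. This defines real fields
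\[
X_1=v,\qquad X_2=-\tfrac12(v\cdot\nabla)v,\quad\dots,
\]
all supported in the support of $v$, such that $\mathcal S_1=e^{\lambda X_1}\cdots e^{\lambda^NX_N}+O(\lambda^{N+1})$.

Now truncate each factor separately:
\[
F_N^\lambda=e_N(\lambda X_1)\,e_{\lfloor N/2\rfloor}(\lambda^2X_2)\cdots e_{\lfloor N/N\rfloor}(\lambda^NX_N).
\]
This differential operator is a product of operators $1-\lambda^jX_j/\zeta$, where $\zeta$ is a zero of $e_{\lfloor N/j\rfloor}$. No such zero is purely imaginary, so (\ref{max}) applies to each factor.

\medskip\noindent
{\bf (G)} {\it We have $F_N^\lambda=T_N^{\lambda v}+O(\lambda^{N+1})$ as polynomials in $\lambda$. On any closed ball containing the support of $v$ in its interior, $\|u\|\le C_N\|F_N^\lambda u\|$. The constant $C_N$ is independent of $d$, $v$ and $\lambda\in\mathbb R$.}

\section{General statement}\label{gen}

Let $\varphi$ be a compactly supported diffeomorphism, and let $\Phi$ solve (\ref{DEF}). If $N=1$ or $d=1$, its residual vanishes by (A) or (E). So $\Phi$ solves (\ref{EQ}).

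If $d\ge2$ and $N\ge2$, take the field $v$ from (F). For small $\lambda$ the map $x+\lambda v(x)$ is a diffeomorphism. Let (\ref{EQ}) be the wave equation $\Box\Phi=\mathcal J$, with a solution $\Phi_0$ and retarded fundamental solution $E_{\rm ret}$. For any non-zero $u$ given by (F), the field
\begin{equation}\label{ret}
\Phi=\Phi_0+E_{\rm ret}*u
\end{equation}
has residual $u$. It solves (\ref{DEF}) but not (\ref{EQ}). Together with (G), this proves the main theorem.

\medskip\noindent
{\bf Theorem.} {\it The deformed equation of order $N$ is equivalent to the original one, for all scalar equations and all compactly supported diffeomorphisms of $\mathbb R^d$, if and only if $d=1$ or $N=1$. For each $d\ge2$, equivalence fails for the wave equation along a single family $x+\lambda v(x)$, at all orders $N\ge2$ and all small $\lambda\ne0$. The factorized equation $F_N^\lambda\hat{\mathcal E}(\Phi)=0$ is equivalent to (\ref{EQ}) for all $d$, $N$, $\lambda$ and all compactly supported $v$.}

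\section{Conclusion}

For a localized deformation of time, dynamic covariance is an exact equivalence at every order. For general deformations of space-time it is only an implication from the second order on, however weak the deformation is. We close with some consequences and comparisons.

\begin{enumerate}
\item The solution (\ref{ret}) agrees with $\Phi_0$ before the deformation begins, so the deformed wave equation is not deterministic. In two dimensions, the case of the example in \cite{kok}, the difference also persists afterwards. For large $t+x$ it equals
\[
\frac12\iint_{t'-x'<t-x}u\,dt'dx' .
\]
Take $u$ radial about the centre of one disc. If this expression vanished identically, the Fourier transform of $u$ would vanish on a line through the origin, and hence everywhere by symmetry. The truncated change of coordinates thus admits an outgoing wave with no physical source.

\item The positive results apply to systems component by component. Statement (E) also covers compactly supported diffeomorphisms of space-time that change only the time coordinate, since it can be applied on each line of constant position.

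\item In \cite{kok} the first-order residual $A\exp(-\int dt/\epsilon)$ is described as decaying at the onset of a non-negative pulse. For $A\ne0$ it is in fact unbounded there: $\epsilon=t^2$ gives a multiple of $e^{1/t}$. This agrees with (A). At higher orders $e_N$ has zeros in the right half-plane, which is the mechanism behind the instabilities in \cite{insp}. By (B), spurious residuals can then grow out of zero at the onset. Statement (E) shows that none of them extends smoothly through the end of the pulse.

\item For $k=0$, inequality (C) is Hadamard's inequality for TN matrices \cite{fj}. It fails for every odd $k$, as one sees by deleting the upper right entry of a matrix of size $k+2$ with all minors positive. Bidiagonal factorization is an established way to prove determinantal inequalities; see, for example, \cite{fv}. I have not found (C) for $k\ge2$ in the literature.

\item The formula for $\partial_tP_t$ and the parity argument used at a simple zero of $\epsilon$ are those behind the Tait--Kneser theorem for Taylor polynomials \cite{gtt}. That theorem assumes that $u^{(N+1)}$ keeps its sign, whereas the second case of Sec.~\ref{time} must allow it to oscillate. The matching determinant $\det G$ and the Melnikov-type integral (\ref{meln}) are standard tools for homoclinic solutions \cite{palmer}. The new ingredient is the sign rule (D), which excludes such solutions for every monotone $\varphi$.
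\end{enumerate}

\end{document}
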